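\documentclass[11pt]{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Rank}{\mathrm{Rank}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Feasible symmetry groups for resolute\\ two-sided matching mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the marriage model with $n$ women, $n$ men and strict preferences. Bubboloni, Gori and Meo proved that a resolute matching mechanism can respect every renaming of the individuals, including those that exchange the two sides, exactly when $n$ is odd, and that such a mechanism always violates a very weak optimality requirement. We replace the full group of renamings by an arbitrary subgroup $U$. We give necessary and sufficient conditions on $U$ for the existence of a resolute and $U$-symmetric mechanism, both with no optimality requirement and under each of minimal optimality, weak Pareto optimality, Pareto optimality and stability. For instance, if $n\ge3$, stability is attainable if and only if no element of $U$ that exchanges the sides has all its cycles of the same length. For each of these requirements and each $n\ge 3$, we then find the exact size of the largest feasible group that exchanges the sides, and of the largest feasible transitive group. In particular, a resolute and stable mechanism can always give all $2n$ individuals the same role, and for odd $n$ it can respect every even renaming. The mechanisms can be computed in polynomial time.
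\end{abstract}

\section{Introduction}

In the marriage model of Gale and Shapley (1962), there are a set $W$ of $n$ women and a set $M$ of $n$ men, and every individual ranks the members of the other side. A matching mechanism assigns a set of matchings to each preference profile, and it is resolute if that set is always a singleton. Deferred acceptance is resolute and stable, but it requires the designer to decide in advance which side proposes, and that side is favored. This paper asks how far a resolute mechanism can go in treating individuals, and sides, alike.

Equal treatment is expressed through renamings. Let $G^*$ be the group of the permutations of $I=W\cup M$ that either preserve both sides or exchange them, and let $G$ be the subgroup of those that preserve them. For $U\le G^*$, a mechanism is $U$-symmetric if renaming the individuals in a profile by an element of $U$ renames them in the same way in the outcome. This notion is due to Bubboloni, Gori and Meo (2025), henceforth BGM. It covers anonymity ($U=G$), the gender fairness of \"Ozkal-Sanver (2004) ($U=G^*$), and the gender indifference of Masarani and Gokturk (1989) ($U=\langle\varphi\rangle$, where $\varphi$ is a matching, viewed as a permutation of $I$).

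The main theorems of BGM concern $U=G^*$. A resolute and $G^*$-symmetric mechanism exists if and only if $n$ is odd. Moreover, no such mechanism is minimally optimal: at some profile it gives every individual her or his last choice. For $U=\langle\varphi\rangle$ and $n\ge3$, resoluteness is incompatible with stability (Endriss, 2020), although it is compatible with Pareto optimality (Bade and Root, 2023). BGM pose as their Main Problem the question of which groups $U$ allow a given mechanism to be refined to a resolute and $U$-symmetric one.

We solve that problem for every $n$, every $U\le G^*$, and each of the eight symmetric mechanisms that BGM consider. Call a permutation semiregular if all its orbits have the same size, and a permutation group semiregular if all its elements are. Let $n_{(2)}$ be the largest power of $2$ dividing $n$. A resolute and $U$-symmetric mechanism
\begin{itemize}
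\item[(A)] exists if and only if every semiregular subgroup of $U$ of order $2n_{(2)}$ contains a matching (Theorem \ref{thm:TO});
\item[(B)] can be minimally optimal if and only if it exists and either $n$ is even or $U$ has no regular subgroup with exactly one element of order $2$ (Theorem \ref{thm:MO});
\item[(C)] can be Pareto optimal, or weakly Pareto optimal, if and only if every semiregular element of $U\setminus G$ is a matching (Theorem \ref{thm:PO});
\item[(D)] can be stable, when $n\ge3$, if and only if $U\setminus G$ has no semiregular element (Theorem \ref{thm:ST}).
\end{itemize}
The main theorems of BGM are the case $U=G^*$ of (A) and (B).

The earlier results might suggest that stability cannot survive any exchange of the sides. By (D), that is far from true, and we can measure exactly how much symmetry has to be given up.
\begin{itemize}
\item[(E)] If $n$ is odd, an explicit resolute and stable mechanism is symmetric with respect to all the even permutations in $G^*$, that is, one half of $G^*$ (Theorem \ref{thm:parity}).
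\item[(F)] For every $n\ge3$ and each requirement in (A)--(D), we determine the least index in $G^*$ of a feasible group not contained in $G$ (Theorem \ref{thm:index}), and the least index of a feasible group that is transitive on $I$ (Theorem \ref{thm:trans}). Transitive groups compatible with stability exist for every $n$.
\end{itemize}
Transitivity says that any two individuals, whatever their gender, have the same role in the mechanism. It is the notion of equity that Bartholdi et al.\ (2021) study for voting rules. We also give a polynomial-time algorithm for the mechanisms in (A)--(D), treat the model with outside option, and determine when a conjecture of BGM on unbalanced markets is true.

Our starting point consists of two results of BGM: an existence condition in terms of stabilizers of profiles, and the semiregularity of those stabilizers. The program of describing all the groups compatible with resoluteness comes from voting theory (Bubboloni and Gori, 2015). The idea of letting the profile decide which side proposes, used in (E), appears in Pini et al.\ (2009), where the choice is made by comparing lexicographic signatures. Ishida (2026) studies profiles with a side-preserving symmetry group of order $n$, and one step in the proof of Theorem \ref{thm:SE} extends a result of that paper.

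Sections \ref{sec:prelim} and \ref{sec:setup} fix the notation and the model. The results are stated in Section \ref{sec:main} and extended in Section \ref{sec:outside}, and Section \ref{sec:concl} indicates what remains open. The proofs are in the appendices.

\section{Basic preliminaries}\label{sec:prelim}

For a finite set $X$, we write $\Sym(X)$ and $\Alt(X)$ for the symmetric and alternating groups on $X$, $id$ for the identity, and $\sgn$ for the sign. Permutations are composed from right to left, and $\sigma^\varphi=\varphi\sigma\varphi^{-1}$. If $Y\subseteq X$, we regard $\Sym(Y)$ as a subgroup of $\Sym(X)$. An involution is an element of order $2$.

A group $S\le\Sym(X)$ is \emph{semiregular} if $id$ is its only element with a fixed point. All its orbits then have size $|S|$. It is \emph{regular} if it is also transitive. A permutation $\varphi$ is \emph{semiregular} if $\langle\varphi\rangle$ is semiregular, that is, if all the orbits of $\varphi$ have the same size. Thus a group is semiregular if and only if all its elements are. A semiregular permutation of even order is even if and only if it has an even number of cycles.

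\section{Setup of the model}\label{sec:setup}

\subsection{Preference profiles and matchings}

We keep the notation of BGM. Let $n\ge2$, $W=\{1,\dots,n\}$, $M=\{n+1,\dots,2n\}$ and $I=W\cup M$. A \emph{preference profile} $p$ gives each $z\in I$ a linear order $p(z)$ on the opposite side, which we call the list of $z$. The position of $z'$ in that list is $\Rank_{p(z)}(z')$, the best position being $1$. The set of profiles is $\cP$. Set
\[
G^*=\{\varphi\in\Sym(I):\varphi(W)\in\{W,M\}\},\qquad G=\{\varphi\in\Sym(I):\varphi(W)=W\},
\]
and let $\varepsilon:G^*\to\{\pm1\}$ be the homomorphism with kernel $G$.

A \emph{matching} is an involution $\mu\in G^*\setminus G$, and its cycles are called couples. The set of matchings is $\cM$. Given $p\in\cP$, a matching $\mu$ is
\begin{itemize}
\item \emph{stable} if no woman and man both prefer each other to their partners under $\mu$;
\item \emph{Pareto optimal} if no other matching is weakly preferred to $\mu$ by every individual;
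\item \emph{weakly Pareto optimal} if no matching is strictly preferred to $\mu$ by every individual;
\item \emph{minimally optimal} if $\Rank_{p(z)}(\mu(z))<n$ for some $z\in I$.
\end{itemize}
Each property implies the next one (BGM, Proposition 1).\footnote{The numbering of the results of BGM refers to arXiv:2404.01404.} Clearly, at most one matching fails to be minimally optimal for $p$.

\subsection{Matching mechanisms}

A \emph{matching mechanism} $F$ assigns a set $F(p)\subseteq\cM$ to every $p\in\cP$. It is \emph{decisive} if $F(p)$ is never empty and \emph{resolute} if $F(p)$ is always a singleton. We write $F'\subseteq F$, and call $F'$ a \emph{refinement} of $F$, if $F'(p)\subseteq F(p)$ for all $p$.

The mechanisms $ST$, $PO$, $WPO$ and $MO$ select all the matchings having the four properties above, respectively, and $TO$ always selects $\cM$. The mechanisms $GS_w$ and $GS_m$ select the woman-optimal and the man-optimal stable matching, and $GS$ selects both. Finally, put
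\[
R_W(p,\mu)=\sum_{x\in W}\Rank_{p(x)}(\mu(x)),\qquad R_M(p,\mu)=\sum_{y\in M}\Rank_{p(y)}(\mu(y)).
\]
The egalitarian mechanism $ES$ selects the stable matchings that minimize $R_W+R_M$, and the sex-equal mechanism $SE$ selects those that minimize $|R_W-R_M|$ (Gusfield and Irving, 1989). We have
\[
GS,\ ES,\ SE\ \subseteq\ ST\subseteq PO\subseteq WPO\subseteq MO\subseteq TO.
\]

\subsection{Symmetric matching mechanisms}

For $p\in\cP$ and $\varphi\in G^*$, let $p^\varphi$ be the profile in which the list of $\varphi(z)$ is obtained by applying $\varphi$ to each entry of $p(z)$. Then $(p^{\psi})^{\varphi}=p^{\varphi\psi}$. Given $U\le G^*$, a mechanism $F$ is \emph{$U$-symmetric} if
\[
F(p^\varphi)=F(p)^\varphi:=\{\mu^\varphi:\mu\in F(p)\}\qquad\text{for all }p\in\cP,\ \varphi\in U,
\]
and it is \emph{symmetric} if it is $G^*$-symmetric. Considering subsets of $G^*$ instead of subgroups adds nothing (BGM, Proposition 2). The eight mechanisms $TO$, $MO$, $WPO$, $PO$, $ST$, $GS$, $ES$ and $SE$ are decisive and symmetric (BGM, Propositions 9 and 10).

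\section{Research problem and main results}\label{sec:main}

\subsection{The research problem}

\begin{definition}
Let $F$ be a symmetric mechanism. A group $U\le G^*$ is \emph{$F$-feasible} if $F$ has a resolute and $U$-symmetric refinement.
\end{definition}

For example, $U$ is $ST$-feasible exactly when there is a resolute, $U$-symmetric and stable mechanism. Subgroups of an $F$-feasible group are $F$-feasible, and if $F'\subseteq F$, then every $F'$-feasible group is $F$-feasible. Our aim is to describe the $F$-feasible groups for the eight mechanisms above, and to find out how large they can be.

\subsection{A preliminary existence condition}\label{sec:cond}

Let $\Stab_U(p)=\{\varphi\in U:p^\varphi=p\}$. For $S\le G^*$, call $p$ \emph{$S$-invariant} if $S\le\Stab_{G^*}(p)$, and set
\[
\cM_S=\{\mu\in\cM:\mu^s=\mu\text{ for all }s\in S\}.
\]
The next proposition combines Theorems 1 and 12 of BGM. We recall the argument because it also applies to the model of Section \ref{sec:outside}.

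\begin{proposition}[BGM]\label{prop:cond}
The stabilizer of every profile is semiregular. If $F$ is symmetric, then $U\le G^*$ is $F$-feasible if and only if $F(p)\cap\cM_S\ne\varnothing$ for every semiregular $S\le U$ and every $S$-invariant $p\in\cP$.
\end{proposition}

\begin{proof}
A permutation that fixes $p$ and an individual $z$ fixes every entry of $p(z)$. It therefore fixes every individual on the side opposite to $z$ and, by the same argument, everyone else.

A resolute and $U$-symmetric mechanism must select at $p$ a matching fixed by $\Stab_U(p)$, so the condition is necessary. If it holds, take one profile $p$ in each $U$-orbit, choose $\mu\in F(p)$ fixed by $\Stab_U(p)$, and select $\mu^\varphi$ at $p^\varphi$ for all $\varphi\in U$. This gives a well-defined resolute and $U$-symmetric refinement of $F$.
\end{proof}

\subsection{Possibility and impossibility results}\label{sec:class}

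In the following five theorems, proved in Appendix \ref{app:class}, $U$ is an arbitrary subgroup of $G^*$. Regularity and semiregularity refer to the action on $I$.

\begin{theorem}\label{thm:TO}
$U$ is $TO$-feasible if and only if every semiregular subgroup of $U$ of order $2n_{(2)}$ contains a matching.
\end{theorem}

\begin{theorem}\label{thm:MO}
If $n$ is even, $U$ is $MO$-feasible if and only if it is $TO$-feasible. If $n$ is odd, $U$ is $MO$-feasible if and only if it has no regular subgroup with exactly one involution.
\end{theorem}

Let us recover the main theorems of BGM. If $n$ is odd, an involution without fixed points cannot preserve $W$, so $G^*$ is $TO$-feasible. Now let $\gamma\in G^*$ be a $2n$-cycle. The group $\langle\gamma\rangle$ is regular, and its only involution $\gamma^n$ is a matching only if $n$ is odd. Hence \emph{a group containing a $2n$-cycle is never $MO$-feasible, and it is not $TO$-feasible if $n$ is even}.

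\begin{theorem}\label{thm:PO}
Let $F\in\{WPO,PO\}$. Then $U$ is $F$-feasible if and only if every semiregular element of $U\setminus G$ is a matching.
\end{theorem}

\begin{theorem}\label{thm:ST}
Let $n\ge3$ and $F\in\{ST,GS,ES\}$. Then $U$ is $F$-feasible if and only if $U\setminus G$ has no semiregular element.
\end{theorem}

\begin{theorem}\label{thm:SE}
Let $n\ge3$. If $n$ is prime, $U$ is $SE$-feasible if and only if it is $ST$-feasible. If $n$ is composite, $U$ is $SE$-feasible if and only if $id$ is its only semiregular element.
\end{theorem}

When $n=2$ and $F$ is decisive and symmetric, $U$ is $F$-feasible if and only if it contains no $4$-cycle. Necessity was observed above. Conversely, a semiregular group $S$ without $4$-cycles lies in the abelian group $\{id,(12)(34)\}\cup\cM$, so that $\cM_S=\cM$.

As an application, consider the submarkets suggested in the conclusions of BGM. Partition $I$ into sets $I_1,\dots,I_l$, where $I_j$ has $m_j$ women and $m_j$ men. Let $U$ consist of the elements of $G^*$ that preserve each $I_j$, and put $d=\gcd(m_1,\dots,m_l)$. The order of a semiregular subgroup of $U$ divides $2d$, and $U\setminus G$ has a semiregular element of order $2d$. Therefore $U$ is $TO$-feasible if and only if $n$ is odd or $n/d$ is even. It is $PO$-feasible if and only if $d=1$, and it is never $ST$-feasible when $n\ge3$.

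\subsection{The largest feasible groups}\label{sec:large}

The results of this section are proved in Appendix \ref{app:large}. Let $G^+=G^*\cap\Alt(I)$. This group has index $2$ in $G^*$ and is transitive on $I$. An \emph{inversion} of $p$ is a triple $(z,i,j)$ such that $i<j$ and $z$ prefers $j$ to $i$.

\begin{theorem}\label{thm:parity}
Let $n$ be odd. The mechanism that selects $GS_w(p)$ when $p$ has an even number of inversions, and $GS_m(p)$ otherwise, is resolute, stable and $G^+$-symmetric.
\end{theorem}

Thus, for odd $n$, the group $G^*$ rules out even minimal optimality, while a transitive subgroup of index $2$ allows stability.

The group $G$ is $ST$-feasible, but it makes no comparison between the sides. We therefore define
\begin{align*}
\iota(F)&=\min\{[G^*:U]: U\text{ is $F$-feasible and }U\not\le G\},\\
\tau(F)&=\min\{[G^*:U]: U\text{ is $F$-feasible and transitive on }I\}.
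\end{align*}

\begin{theorem}\label{thm:index}
Let $n\ge3$. The value of $\iota(F)$ is given by the table
\[
\begin{array}{|l||c|c|c|}
\hline
F& n\text{ odd}& n\equiv2 \pmod 4& n\equiv0\pmod 4\\
\hline\hline
TO&1&2&n^2\\
MO&2&2&n^2\\
WPO,\ PO&2&n^2&n^2\\
ST,\ GS,\ ES&2&2n^2&2n^2\\
\hline
\end{array}
\]
Moreover, $\iota(SE)=2$ if $n$ is prime, and $\iota(SE)=2n^2$ if $n$ is composite.
\end{theorem}

\begin{theorem}\label{thm:trans}
Let $n\ge3$ and, for even $n$, let $\beta=\binom{n}{n/2}$. The value of $\tau(F)$ is given by the table
\[
\begin{array}{|l||c|c|c|}
\hline
F& n\text{ odd}& n\equiv2 \pmod 4& n\equiv0\pmod 4\\
\hline\hline
TO&1&2&\beta^2\\
MO&2&2&\beta^2\\
WPO,\ PO,\ ST,\ GS,\ ES&2&\beta^2/2&\beta^2\\
\hline
\end{array}
\]
except that $\tau(TO)=\tau(MO)=24$ when $n=4$.
\end{theorem}

In particular, transitive $ST$-feasible groups exist for every $n$; for $n=2$, one may take $G^+$. Among transitive groups, stability forces no larger index than weak Pareto optimality does. If $4$ divides $n$ and $n\ge8$, it forces no larger index than resoluteness alone.

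\subsection{Computing the mechanisms}

The proof of Proposition \ref{prop:cond} makes one choice for each orbit of profiles, so it does not provide an efficient procedure. The next result, proved in Appendix \ref{app:rest}, does. It applies in particular to $F=TO$ and $U=G^*$ with $n$ odd, which is the possibility theorem of BGM.

\begin{theorem}\label{thm:poly}
Let $F\in\{TO,MO,WPO,PO,ST,GS,ES\}$. For every $n\ge3$ and every $F$-feasible $U$, there is a resolute and $U$-symmetric refinement $F_U$ of $F$ such that:
\begin{itemize}
\item[$(i)$] a single polynomial-time algorithm computes $F_U(p)$ from $p$ and a set of generators of $U$;
\item[$(ii)$] $F_U(p)$ is stable whenever $\Stab_U(p)\le G$, and the proportion of profiles that violate this condition is at most $(n!)^{2-n}$.
\end{itemize}
\end{theorem}

\section{A generalization: outside option and unbalanced markets}\label{sec:outside}

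In this section $W$ and $M$ are nonempty and may have different sizes, in which case $G^*=G$. Each $z\in I$ ranks the opposite side together with $z$, which stands for remaining single. A \emph{generalized matching} is a product of disjoint couples that need not cover $I$. It is \emph{individually rational} if nobody prefers being single to the assigned partner, and stable if, in addition, no woman and man both prefer each other to their assignments. Pareto optimality, generalized mechanisms and $U$-symmetry are defined as before.

The constant mechanism that leaves everyone single is resolute and symmetric, so existence alone is no longer an issue. Under Pareto optimality or stability, the criteria of Section \ref{sec:class} are unchanged.

\begin{theorem}\label{thm:outside}
Let $|W|=|M|=n$ and $U\le G^*$.
\begin{itemize}
\item[$(i)$] A resolute, $U$-symmetric and Pareto optimal generalized mechanism exists if and only if every semiregular element of $U\setminus G$ is a matching. In that case it can be chosen individually rational.
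\item[$(ii)$] If $n\ge3$, a resolute, $U$-symmetric and stable generalized mechanism exists if and only if $U\setminus G$ has no semiregular element.
\end{itemize}
\end{theorem}

BGM close their paper by conjecturing that, in unbalanced markets, a mechanism that is $U$-symmetric for some $U\le G$ always has a resolute and $U$-symmetric refinement. This turns out to depend on the sizes of the sides.

\begin{theorem}\label{thm:conj}
Let $U\le G$. Every decisive and $U$-symmetric generalized mechanism has a resolute and $U$-symmetric refinement if and only if $id$ is the only semiregular element of $U$. This holds for all $U\le G$ if and only if $\gcd(|W|,|M|)=1$.
\end{theorem}

Both theorems are proved in Appendix \ref{app:rest}.

\section{Conclusions and future research}\label{sec:concl}

Whether a group of renamings is compatible with resoluteness and with a given optimality condition is decided by its semiregular subgroups. For Pareto optimality and stability, it is enough to know the cycle lengths of the elements that exchange the sides. The size of the group is a poor guide. For odd $n$, stability is incompatible with a group of order $2$ generated by a matching, and compatible with the transitive group $G^+$ of order $(n!)^2$.

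We have not determined $\tau(SE)$ for composite $n$, nor for which such $n$ it is defined. By Theorem \ref{thm:SE}, the groups in question are the transitive subgroups of $G^*$ with no nontrivial semiregular element. Transitive groups of this kind are called elusive (Cameron et al., 2002), and finding their degrees is a problem of permutation group theory in its own right. It would also be interesting to know which groups remain feasible when incentive conditions are added.

\appendix

\section{Semiregular subgroups of $G^*$}\label{app:semi}

Throughout this appendix, $S\le G^*$ is semiregular.

\begin{lemma}\label{lem:extend}
Let $Z$ be a set of representatives of the orbits of $S$ on $I$. Every choice of lists for the members of $Z$ extends to an $S$-invariant profile.
\end{lemma}

\begin{proof}
Each individual has the form $s(z)$ for a unique pair $(s,z)\in S\times Z$. Give that individual the image under $s$ of the list of $z$.
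\end{proof}

A matching belongs to $\cM_S$ if and only if its set of couples is $S$-invariant. For $z,z'$ on opposite sides, let
\[
C(z,z')=\big\{\{s(z),s(z')\}:s\in S\big\}.
\]
There are two cases.
\begin{itemize}
\item[(a)] If $z$ and $z'$ lie in different orbits, then $C(z,z')$ is a partition of the union of those orbits, by semiregularity.
\item[(b)] If $z'=u(z)$ with $u\in S$, then $C(z,z')$ is a partition of the orbit of $z$ if and only if $u\in\cM$. Indeed, $u\notin G$. If $u^2=id$, the couples correspond to the left cosets of $\langle u\rangle$ in $S$. Otherwise, $u(z)$ belongs to the two distinct couples $\{z,u(z)\}$ and $\{u(z),u^2(z)\}$.
\end{itemize}

\begin{lemma}\label{lem:count}
Let $r=2n/|S|$ be the number of orbits of $S$, and let $t=|S\cap\cM|$. Then:
\begin{itemize}
\item[$(i)$] $\cM_S=\varnothing$ if and only if $r$ is odd and $t=0$;
\item[$(ii)$] $|\cM_S|=1$ if and only if $r=t=1$.
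\end{itemize}
\end{lemma}

\begin{proof}
Let $h=|S\cap G|$. An element of $\cM_S$ is obtained by pairing off some of the orbits, matching each pair of orbits as in (a), and matching each remaining orbit internally as in (b).

If $S\le G$, then $t=0$ and each side consists of $r/2$ orbits. So $r$ is even, and $|\cM_S|=(r/2)!\,h^{r/2}\ge hr/2=n\ge2$.

If $S\not\le G$, each orbit has $h$ women and $h$ men. Two given orbits can be matched to each other in $h$ ways, and one orbit can be matched internally in $t$ ways. Hence, with $0^0=1$,
\[
|\cM_S|=\sum_{0\le j\le r/2}\frac{r!}{2^j\,j!\,(r-2j)!}\,h^j\,t^{r-2j}.
\]
If $t\ge1$, all the terms are positive integers, and the sum equals $1$ exactly when $r=t=1$. If $t=0$, then $h\ge2$, since otherwise $S$ would be generated by a matching. In that case the sum is $0$ for odd $r$ and at least $2$ for even $r$.
\end{proof}

\section{Proofs of the results of Section \ref{sec:class}}\label{app:class}

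We use Proposition \ref{prop:cond} throughout without further mention.

\begin{proof}[Proof of Theorem \ref{thm:TO}]
By Lemma \ref{lem:extend}, every semiregular group has an invariant profile. So $U$ is $TO$-feasible if and only if $\cM_S\ne\varnothing$ for all semiregular $S\le U$. By Lemma \ref{lem:count}$(i)$, this means that every semiregular $S\le U$ with $2n/|S|$ odd contains a matching. The semiregular subgroups of order $2n_{(2)}$ are among these groups. Conversely, if $2n/|S|$ is odd, a Sylow $2$-subgroup of $S$ is semiregular of order $2n_{(2)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MO}]
Let $S\le U$ be semiregular. If $|\cM_S|\ge2$, then $\cM_S$ meets $MO(p)$ for every $p$. If $\cM_S=\{\mu\}$, let each orbit representative $z$ rank $\mu(z)$ last and apply Lemma \ref{lem:extend}. In the resulting profile, $s(z)$ ranks $s\mu(z)=\mu(s(z))$ last, so $\mu$ is not minimally optimal. By Lemma \ref{lem:count}$(ii)$, it follows that $U$ is $MO$-feasible if and only if it is $TO$-feasible and has no regular subgroup containing exactly one matching.

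Let $S\le G^*$ be regular, so that $|S\cap G|=n$. Suppose that $n$ is even and that $\mu$ is the only matching in $S$. Conjugates of $\mu$ in $S$ are matchings, so $\mu$ is central in $S$. By Cauchy's theorem, $S\cap G$ has an involution $s$, and $s\mu$ is a second matching in $S$, a contradiction. This settles the even case. If $n$ is odd, every subgroup of $G^*$ is $TO$-feasible, and every involution of $S$ is a matching because $|S\cap G|$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PO}]
Suppose that $g\in U\setminus G$ is semiregular and is not a matching. Then $g^2$ has no fixed point. By Lemma \ref{lem:extend}, there is a $\langle g\rangle$-invariant profile $p$ in which every $z$ ranks $g(z)$ first and $g^{-1}(z)$ second. The matching that assigns $g(x)$ to each woman $x$ gives every woman her first choice and every man his second choice. Now let $\mu\in\cM_{\langle g\rangle}$. If $\mu(z)=g^{\pm1}(z)$ for some $z$, then
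\[
z=\mu^2(z)=\mu g^{\pm1}(z)=g^{\pm1}\mu(z)=g^{\pm2}(z),
\]
which is impossible. So $\mu$ gives nobody a first or second choice, and $\mu\notin WPO(p)$. Hence $U$ is not $WPO$-feasible.

Conversely, assume the condition in the statement. Let $S\le U$ be semiregular and let $p$ be $S$-invariant. Then $S\setminus G\subseteq\cM$. We construct an element of $PO(p)\cap\cM_S$ by a serial dictatorship in which a whole orbit chooses at each step.\footnote{When $S$ is generated by a matching, this is the way the mechanisms of Bade and Root (2023) behave on $S$-invariant profiles.} Start with $J=I$. While $J\ne\varnothing$, pick $z\in J$, let $z'$ be the favorite partner of $z$ in $J$, form the couples in $C(z,z')$, and remove their members from $J$. By (a) and (b), these couples are disjoint. The set $J$ remains $S$-invariant and has as many women as men. So the procedure ends with some $\mu\in\cM_S$.

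Let $\nu\in\cM$ be weakly preferred to $\mu$ by everyone. Suppose that $\nu$ contains all the couples formed before a given step, so that $\nu(J)=J$ at that step. Since $p$ and $J$ are $S$-invariant, $s(z')$ is the favorite partner of $s(z)$ in $J$ for every $s\in S$. Hence $\nu(s(z))=s(z')$. By induction $\nu=\mu$, and $\mu$ is Pareto optimal.
\end{proof}

We next need Conway's lattice theorem (see Roth and Sotomayor, 1990, Theorem 2.16). If $\mu,\nu\in ST(p)$, giving each woman the better of her two partners and each man the worse of his defines a stable matching $\mu\vee\nu$. The opposite choices define a stable matching $\mu\wedge\nu$. Write $\mu\le\nu$ if all women weakly prefer $\nu$. If $S\le G$ and $p$ is $S$-invariant, then conjugation by $S$ preserves $ST(p)$ and the order $\le$. Consequently,
\begin{equation}\label{eq:join}
\widehat\mu:=\bigvee_{s\in S}\mu^s\ \in\ ST(p)\cap\cM_S\qquad\text{for every }\mu\in ST(p).
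\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ST}]
Let $U$ be $F$-feasible, and hence $ST$-feasible and $PO$-feasible. By Theorem \ref{thm:PO}, a semiregular element of $U\setminus G$ would be a matching $\varphi$. However, for $n\ge3$ and $\varphi\in\cM$, the group $\langle\varphi\rangle$ is not $ST$-feasible (Endriss, 2020, Theorem 6; BGM, Theorem 8). So there is no such element.

Conversely, if $U\setminus G$ has no semiregular element, every semiregular $S\le U$ lies in $G$. Since $F$ is decisive and symmetric, by \eqref{eq:join} it suffices to check that $F(p)$ is closed under $\vee$. This is clear for $ST$ and $GS$. For $ES$, let $e(\mu)=R_W(p,\mu)+R_M(p,\mu)$. Then
\[
e(\mu\vee\nu)+e(\mu\wedge\nu)=e(\mu)+e(\nu),
\]
so if $\mu$ and $\nu$ minimize $e$ on $ST(p)$, then so does $\mu\vee\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SE}]
\emph{Case 1: $n$ is prime.} Every $SE$-feasible group is $ST$-feasible. Conversely, let $U$ be $ST$-feasible, $S\le U$ semiregular, and $p$ an $S$-invariant profile. It suffices to prove that $ST(p)\subseteq\cM_S$.\footnote{For profiles in which the ranks that a woman and a man give each other always add up to $n+1$, this inclusion is due to Ishida (2026).} By Theorem \ref{thm:ST}, $S\le G$. So $|S|$ divides $n$, and we may assume that $|S|=n$. Then $S$ is transitive on $W$.

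Suppose that $ST(p)\setminus\cM_S$ is nonempty, and take a maximal element $\mu$ of it. Let $s\in S\setminus\{id\}$. Since $s$ generates $S$, we have $\mu^s\ne\mu$. As $R_W(p,\mu^s)=R_W(p,\mu)$, we cannot have $\mu^s\le\mu$. So $\mu\vee\mu^s$ is strictly above $\mu$ and, by maximality, belongs to $\cM_S$. It is then above all the $S$-conjugates of $\mu$, which gives
\[
\mu\vee\mu^s=\widehat\mu\qquad\text{for all }s\in S\setminus\{id\}.
\]
The distinct matchings $\mu$ and $\widehat\mu$ differ at two women $x\ne x'$ at least. Choose $s\in S$ with $s(x)=x'$. Then $\mu(x')\ne\widehat\mu(x')$ and $\mu^s(x')=s\mu(x)\ne s\widehat\mu(x)=\widehat\mu(x')$. This contradicts the displayed equality.

\emph{Case 2: $n$ is composite.} If $id$ is the only semiregular element of $U$, then every semiregular subgroup of $U$ is trivial, and $U$ is $SE$-feasible. Otherwise, $U$ has a semiregular element $g$ of prime order $q$. If $g\notin G$, then $U$ is not even $ST$-feasible. Assume that $g\in G$. Then $g$ has $l=n/q\ge2$ orbits on each side, with representatives $x_1,\dots,x_l\in W$ and $y_1,\dots,y_l\in M$. Take a $\langle g\rangle$-invariant profile $p$ in which $x_i$ and $y_i$ rank each other first for $i\ge3$, and
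\[
p(x_1)=[y_1,y_2,\dots],\quad p(x_2)=[y_2,y_1,\dots],\quad p(y_1)=[x_2,x_1,\dots],\quad p(y_2)=[x_1,x_2,\dots].
\]
Consider the $q$ disjoint quadruples $g^i(\{x_1,x_2,y_1,y_2\})$. Each member of a quadruple is the first choice of her or his second choice. So a stable matching matches every quadruple internally, and it gives all the other individuals their first choices. Each quadruple has two internal matchings, one favoring the women and one favoring the men, and all $2^q$ combinations are stable.

If exactly $j$ quadruples favor the women, then $|R_W-R_M|=2|q-2j|$. A stable matching that commutes with $g$ has $j\in\{0,q\}$ and so has value $2q$, whereas $j=1$ gives a smaller value. Thus $SE(p)\cap\cM_{\langle g\rangle}=\varnothing$.
\end{proof}

\section{Proofs of the results of Section \ref{sec:large}}\label{app:large}

\subsection{Constructions}\label{app:constr}

\begin{proof}[Proof of Theorem \ref{thm:parity}]
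Let $\pi(p)=1$ if $p$ has an even number of inversions, and $\pi(p)=-1$ otherwise. We claim that
\[
\pi(p^\varphi)=\sgn(\varphi)\,\varepsilon(\varphi)\,\pi(p)\qquad\text{for all }p\in\cP,\ \varphi\in G^*.
\]
It suffices to check this on generators of $G^*$. A transposition $(i\ \ i+1)$ within one side changes by one the number of inversions in each of the $n$ lists of the other side, and only permutes the remaining lists. As $n$ is odd, it changes $\pi$. The matching $(1\ \ n+1)\cdots(n\ \ 2n)$ preserves the number of inversions, and it has $\sgn=\varepsilon=-1$. This proves the claim.

Let $\varphi\in G^+$. If $\varphi\in G$, then $\pi(p^\varphi)=\pi(p)$, and both $GS_w$ and $GS_m$ are $G$-symmetric. If $\varphi\notin G$, then $\pi(p^\varphi)=-\pi(p)$, while $GS_m(p^\varphi)=GS_w(p)^\varphi$ and $GS_w(p^\varphi)=GS_m(p)^\varphi$. In both cases, the outcome at $p^\varphi$ is the conjugate by $\varphi$ of the outcome at $p$.
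\end{proof}

We now exhibit groups attaining all the values in Theorems \ref{thm:index} and \ref{thm:trans}. Let $n\ge3$.

\medskip\noindent\emph{Indices $1$ and $2$.} For odd $n$, the group $G^*$ is $TO$-feasible and $G^+$ is $ST$-feasible. By Theorems \ref{thm:ST} and \ref{thm:SE}, $G^+$ is then feasible for $GS$ and $ES$, and also for $SE$ if $n$ is prime. Let $n\equiv2\pmod4$, and let $S\le G^+$ be semiregular of order $4$. Then $S\not\le G$, because $4$ does not divide $n$. Also, $S$ is not cyclic, because a product of $n/2$ cycles of length $4$ is odd. So the elements of $S\setminus G$ are matchings, and $G^+$ is feasible for $TO$ and $MO$.

\medskip\noindent\emph{Indices $n^2$ and $2n^2$.} The stabilizer $V$ in $G^*$ of the set $\{n,2n\}$ has index $n^2$ and is not contained in $G$. Each element of $V$ either fixes $n$ or has the cycle $(n\ \ 2n)$. So its nontrivial semiregular elements are matchings, and $V$ is $PO$-feasible. Let
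\[
V'=\{g\in V:\sgn(g)=\varepsilon(g)^{n-1}\}.
\]
Since $(12)\in (V\cap G)\setminus V'$, the group $V'$ has index $2$ in $V$ and is not contained in $G$. Matchings have sign $(-1)^n$, so $V'$ has no nontrivial semiregular element. It is therefore feasible for all eight mechanisms.

\medskip\noindent\emph{Indices $\beta^2/2$ and $\beta^2$.} Let $n=2m$. Split the sides into blocks $W_1,W_2$ and $M_1,M_2$ of size $m$, and let $B\le G^*$ be the stabilizer of the partition $\{W_1,W_2,M_1,M_2\}$. The group $B$ induces a dihedral group of order $8$ on the blocks. Thus $|B|=8(m!)^4$ and $[G^*:B]=\beta^2/4$. For $g\in B$, let $\eta(g)$ be the sign of the induced permutation of the four blocks, and set
\[
B_1=\{g\in B:\sgn(g)\,\eta(g)=\varepsilon(g)\},\qquad B_2=\{g\in B_1:\eta(g)=1\}.
\]
Multiplying by a transposition inside a block changes $\sgn$ and preserves $\eta$ and $\varepsilon$. Hence $[B:B_1]=[B_1:B_2]=2$. Given $z,z'\in I$, some $g\in B$ with $\eta(g)=1$ maps $z$ to $z'$. After multiplying $g$ on the right, if necessary, by a transposition inside a block not containing $z$, we get $g\in B_2$. So $B_1$ and $B_2$ are transitive.

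Let $g\in B\setminus G$ be semiregular. On the blocks, it induces a double transposition or a $4$-cycle. In the first case, $g$ preserves two complementary sets of size $n$. It then has an even number of cycles, and $\sgn(g)=1=\eta(g)$. In the second case, the length of its cycles is a multiple of $4$. If $m$ is odd, their number is then odd, and $\sgn(g)=-1=\eta(g)$. Therefore $g\notin B_2$ for every $m$, and $g\notin B_1$ if $m$ is odd. By Theorem \ref{thm:ST}, $B_2$ is feasible for $ST$, $GS$ and $ES$, and so is $B_1$ when $n\equiv2\pmod4$.

\medskip\noindent\emph{Index $24$ for $n=4$.} The centralizer $U$ in $G^*$ of a matching $\varphi$ is transitive and has index $24$, and $U/\langle\varphi\rangle\cong\Sym(W)$. Let $S\le U$ be semiregular of order $8$, and hence transitive. If $\varphi\notin S$, then $S$ embeds in $\Sym(W)$, so it is dihedral and is generated by involutions. One of these lies outside $G$. Thus $S$ contains a matching in any case, and $U$ is feasible for $TO$ and $MO$.

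\subsection{Lower bounds}

In this section, $n\ge4$ and $U\le G^*$ is not contained in $G$. Let $H=U\cap G$, let $A\le\Sym(W)$ be the group of the restrictions to $W$ of the elements of $H$, and let $K=U\cap\Sym(W)$. Then $K$ is a normal subgroup of $A$. Put
\[
a=[\Sym(W):A],\qquad k=[A:K].
\]
Fix $g\in U\setminus G$. Replacing $g$ by an odd power, we assume that its order is a power of $2$. Let $c\in A$ be the restriction of $g^2$ to $W$.

Conjugation by $g$ shows that the restrictions of the elements of $H$ to $M$ form a group of order $|A|$. The kernel of this restriction is $K$, so $|H|=|K||A|$ and
\begin{equation}\label{eq:index}
[G^*:U]=[G:H]=a^2k.
\end{equation}

Let $N=\Alt(W)$ if $n\ge5$, and let $N$ be the normal Klein four-group of $\Sym(W)$ if $n=4$. Every nontrivial normal subgroup of $\Sym(W)$ or of $\Alt(W)$ contains $N$. Hence
\begin{equation}\label{eq:diag}
\text{if $a\le2$ and $N\not\le K$, then $K=\{id\}$ and $[G^*:U]=a\cdot n!$.}
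\end{equation}

\begin{lemma}\label{lem:coset}
For $\kappa\in K$, the sizes of the orbits of $\kappa g\in U\setminus G$ on $I$ are twice those of the orbits of $\kappa c$ on $W$. In particular:
\begin{itemize}
\item[$(i)$] if $id\in Kc$, then $U$ contains a matching; hence $k\ge2$ if $U$ is $ST$-feasible;
\item[$(ii)$] if $U$ is $WPO$-feasible, then $Kc$ contains no nontrivial semiregular permutation of $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\kappa$ fixes every man, $(\kappa g)^2(x)=\kappa g^2(x)=\kappa c(x)$ for all $x\in W$. The cycles of $\kappa g$ alternate between the sides, which gives the first assertion. The rest follows from Theorems \ref{thm:PO} and \ref{thm:ST}.
\end{proof}

When $4$ divides $n$, we need an obstruction to $TO$-feasibility other than a $2n$-cycle. Call $E\le\Sym(W)$ a \emph{translation group} if it is elementary abelian of order $n_{(2)}$ and semiregular on $W$. Such groups exist, since $W$ can be split into copies of the regular action. If $4$ divides $n$, they lie in $N$, because their nontrivial elements are products of $n/2$ disjoint transpositions.

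\begin{lemma}\label{lem:abelian}
Let $4$ divide $n$, let $E$ be a translation group, and let $\varphi\in\cM$. Then $\langle E,\varphi\rangle$ has a semiregular subgroup $S\le\Alt(I)$ of order $2n_{(2)}$ that contains no matching. Moreover, $S$ has $G$-conjugates $S',S''\le B$ such that $\eta=1$ on $S'$ and $\eta=\varepsilon$ on $S''$.
\end{lemma}

\begin{proof}
The group $D=\{\sigma\sigma^\varphi:\sigma\in E\}\le G$ is isomorphic to $E$ and semiregular on $I$. Fix $\sigma_0\in E\setminus\{id\}$, and let $s=\sigma_0\varphi$. Then $s$ centralizes $D$, and $s^2=\sigma_0\sigma_0^\varphi\in D\setminus\{id\}$. So $S=D\cup Ds$ is an abelian group of order $2n_{(2)}$. The elements of $Ds$ exchange the sides and have square $s^2\ne id$. Hence $S$ is semiregular and contains no matching. Its nontrivial elements have $n$ or $n/2$ cycles, so they are even.

Let $Z\subseteq W$ be a set of representatives of the orbits of $S$, and let $D_0$ be a subgroup of index $2$ in $D$. The four sets $\{u(z):u\in C,\ z\in Z\}$, for $C\in S/D_0$, split each side into two halves, and $S/D_0$ permutes them regularly. After conjugating by an element of $G$, we may assume that these sets are the blocks of $B$. If $s^2\in D_0$, then $S/D_0$ is a Klein four-group, and $\eta=1$ on $S$. If $s^2\notin D_0$, then $S/D_0$ is cyclic and generated by the image of $s$, and $\eta=\varepsilon$ on $S$. Both choices of $D_0$ are possible, because $D$ is elementary abelian of order at least $4$.
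\end{proof}

Call $A$ a \emph{bisection group} if it is the full stabilizer in $\Sym(W)$ of a partition of $W$ into two halves. In that case $a=\beta/2$.

\begin{lemma}\label{lem:four}
Let $4$ divide $n$, and let $U$ be $TO$-feasible. Then:
\begin{itemize}
\item[$(i)$] $N\not\le K$;
\item[$(ii)$] if $A$ is a bisection group, then $k\ge4$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Suppose that $N\le K$. If $c$ is odd, then $Nc$ contains an $n$-cycle; this is true for $n=4$ as well. By Lemma \ref{lem:coset}, $U$ then contains a $2n$-cycle, which is impossible. If $c$ is even, then $c\in N$; for $n=4$, this uses that the order of $c$ is a power of $2$. Then $U$ contains a matching and a translation group, and Lemma \ref{lem:abelian} contradicts Theorem \ref{thm:TO}.

$(ii)$ Let $A$ be the stabilizer of $\{W_1,W_2\}$. Since $A$ is generated by involutions, it has no quotient of order $3$, so $k\ne3$. Suppose that $k\le2$. As $g$ normalizes $H$ and $g^2\in H$, the group $U$ preserves the partition $\{W_1,W_2,g(W_1),g(W_2)\}$. Take this partition in the definition of $B$. Then $U\le B$ and, by \eqref{eq:index}, $[B:U]=k$. So $U$ is the kernel of a possibly trivial homomorphism $\chi:B\to\{\pm1\}$, and $\chi\ne\varepsilon$ because $U\not\le G$.

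The transpositions inside blocks are conjugate in $B$ and generate the kernel of the action on the blocks. Hence one of $\chi$ and $\chi\cdot\sgn$ factors through the dihedral group of order $8$. The homomorphisms from that group to $\{\pm1\}$ correspond to $1$, $\eta$, $\varepsilon$ and $\eta\varepsilon$. Thus
\[
\chi=\sgn^i\,\eta^j\,\varepsilon^l\qquad\text{with }i,j,l\in\{0,1\}.
\]
If $l=0$, then $U$ contains the group $S'$ of Lemma \ref{lem:abelian}. If $j=l=1$, then $U$ contains $S''$. In the remaining case $\chi=\sgn\cdot\varepsilon$, and $U$ contains every $2n$-cycle that visits $W_1,M_1,W_2,M_2$ in turn. In each case $U$ is not $TO$-feasible, a contradiction.
\end{proof}

\begin{lemma}\label{lem:n4}
Let $n=4$, let $U$ be $TO$-feasible, and let $a\le3$. Then either $[G^*:U]\ge36$, or $[G^*:U]=24$ and $U$ is not $WPO$-feasible.
\end{lemma}

\begin{proof}
If $a=3$, then $A$ is a bisection group, and the index is at least $36$ by Lemma \ref{lem:four}$(ii)$. If $a\le 2$, then $K=\{id\}$ and the index is $24a$, by Lemma \ref{lem:four}$(i)$ and \eqref{eq:diag}. It remains to consider $a=1$. Restriction is then an isomorphism from $H$ onto $\Sym(W)$, a group with trivial center and no outer automorphism. So some $\varphi\in U\setminus G$ centralizes $H$, and $\varphi^2=id$. Let $h\in H$ restrict to a $4$-cycle on $W$. Then $(h\varphi)^2=h^2$, so $h\varphi\in U\setminus G$ is a product of two $4$-cycles. By Theorem \ref{thm:PO}, $U$ is not $WPO$-feasible.
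\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
The upper bounds were obtained in Section \ref{app:constr}. The values equal to $2$ are optimal because $G^*$ contains a $2n$-cycle. Consider one of the values $n^2$ and $2n^2$, so that $n\ge4$, and let $U\not\le G$ be $F$-feasible.

We first show that $N\not\le K$. If $4$ divides $n$, this is Lemma \ref{lem:four}$(i)$. If $n\equiv2\pmod4$, then $F\subseteq WPO$, and each coset of $\Alt(W)$ contains an $n$-cycle or the square of one. So the assertion follows from Lemma \ref{lem:coset}$(ii)$. If $n$ is odd, then $F=SE$ and $n$ is composite. An $n$-cycle $\kappa\in K$ would give the nontrivial semiregular element $\kappa\kappa^g\in U$, against Theorem \ref{thm:SE}.

If $a\ge n$, then \eqref{eq:index} gives $[G^*:U]\ge n^2$, and Lemma \ref{lem:coset}$(i)$ improves this to $2n^2$ when $F\subseteq ST$. Let $a<n$. If $n\ge5$, a subgroup of $\Sym(W)$ of index less than $n$ contains $\Alt(W)$, so \eqref{eq:diag} gives $[G^*:U]\ge n!>2n^2$. If $n=4$, Lemma \ref{lem:n4} gives $[G^*:U]\ge24>n^2$, and $[G^*:U]\ge36>2n^2$ when $F\subseteq ST$.
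\end{proof}

For transitive groups, we use the following special case of the classification of the subgroups of small index in a symmetric group (Dixon and Mortimer, 1996, Theorem 5.2B).

\begin{proposition}\label{prop:small}
Let $n\ge6$ be even, and let $A\le\Sym(W)$ be transitive of index $a$, with $2<a<\beta$. Then one of the following holds:
\begin{itemize}
\item[$(i)$] $A$ is a bisection group;
\item[$(ii)$] $n=6$, and either $a=15$ or $A$ is $PSL_2(5)$ or $PGL_2(5)$ acting on the projective line;
\item[$(iii)$] $n=8$ and $A=AGL_3(2)$, so that $a=30$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
The upper bounds were obtained in Section \ref{app:constr}, and the values $1$ and $2$ are optimal by Theorem \ref{thm:index}. Let $U$ be transitive, so that $A$ is transitive on $W$. It remains to consider the case where $4$ divides $n$ and $U$ is $TO$-feasible, and the case where $n\equiv2\pmod4$ and $U$ is $WPO$-feasible. As in the previous proof, $N\not\le K$.

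Let $n=4$, so that $\beta^2=36$. Since $4$ divides $|A|$, either $a\le3$ or $a=6$. Lemma \ref{lem:n4} and \eqref{eq:index} give the required bounds.

Let $n=2m\ge6$. We have $(m!)^2\ge\beta$: this is checked directly for $m=3$, and it follows from $m!\ge2^m$ for $m\ge4$. So $n!=(m!)^2\beta\ge\beta^2$. By \eqref{eq:index} and \eqref{eq:diag}, we get $[G^*:U]\ge\beta^2$ if $a\le2$ or $a\ge\beta$. We are left with the three cases of Proposition \ref{prop:small}.

In case $(i)$, $[G^*:U]=k\beta^2/4$. If $4$ divides $n$, then $k\ge4$ by Lemma \ref{lem:four}$(ii)$. If $n\equiv2\pmod4$, then $k\ge2$ by Lemma \ref{lem:coset}$(ii)$, because $A$ contains an $n$-cycle.

In case $(ii)$, the required bound is $\beta^2/2=200$, and it holds if $a=15$. Otherwise, suppose that $K\ne\{id\}$, so that $PSL_2(5)\le K$. The group $PGL_2(5)$ contains a $6$-cycle outside $PSL_2(5)$, whose square lies in $PSL_2(5)$. One of these two permutations belongs to $Kc$, against Lemma \ref{lem:coset}$(ii)$. Thus $K=\{id\}$ and $[G^*:U]=a\cdot6!>200$.

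In case $(iii)$, the required bound is $\beta^2=4900$. If $k=1$, then $U$ contains a matching and a translation group, so Lemma \ref{lem:abelian} contradicts Theorem \ref{thm:TO}. Since $AGL_3(2)$ is perfect, its nontrivial quotients have order at least $60$. Hence $[G^*:U]\ge30^2\cdot60>4900$.
\end{proof}

\section{Proofs of Theorem \ref{thm:poly} and of the results of Section \ref{sec:outside}}\label{app:rest}

The algorithm below first reduces the profile to a canonical representative of its orbit. Canonical labelings are used for symmetric tie-breaking in voting by Xia (2024), and relabeling along one individual's list appears in Pini et al.\ (2009). We rely on a standard consequence of the Schreier--Sims method (see Seress, 2003). Given generators of $U\le\Sym(I)$, one can in polynomial time test membership in $U$ and, for $\lambda\in\Sym(I)$, find the unique $u\in U$ for which $(u\lambda(1),\dots,u\lambda(2n))$ is lexicographically least. For the latter task, one minimizes the entries one at a time along the stabilizer chain with base $\lambda(1),\dots,\lambda(2n)$.

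\begin{proof}[Proof of Theorem \ref{thm:poly}]
For $p\in\cP$ and $z\in I$, write down the list of $z$ followed by the list of the first choice of $z$. Let $\lambda_{p,z}\in\Sym(I)$ send $i$ to the $i$-th entry of this sequence. Then
\begin{equation}\label{eq:label}
\lambda_{p^\varphi,\varphi(z)}=\varphi\lambda_{p,z}\qquad\text{for all }\varphi\in G^*.
\end{equation}
Let $u_{p,z}\in U$ make $u_{p,z}\lambda_{p,z}$ lexicographically least. By \eqref{eq:label}, $u_{p^\varphi,\varphi(z)}=u_{p,z}\varphi^{-1}$ for all $\varphi\in U$. So the set $\{p^{u_{p,z}}:z\in I\}$ depends only on the $U$-orbit of $p$. Compute its lexicographically least member $p_0$, together with some $u\in U$ such that $p_0=p^u$. By \eqref{eq:label}, every element of $S=\Stab_U(p_0)$ is one of the $2n$ permutations $\lambda_{p_0,z}\lambda_{p_0,1}^{-1}$, so $S$ can be computed too.

Next, compute $\mu\in F(p_0)\cap\cM_S$ from $p_0$ and $S$ alone, making all choices by a fixed rule.
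\begin{itemize}
\item If $S\le G$ and $F\ne ES$, take the woman-optimal stable matching. If $S\le G$ and $F=ES$, find an element of $ES(p_0)$ by the polynomial-time algorithm of Irving et al.\ (1987), and apply \eqref{eq:join}.
\item If $S\not\le G$ and $F\in\{WPO,PO\}$, use the procedure in the proof of Theorem \ref{thm:PO}.
\item If $S\not\le G$ and $F\in\{TO,MO\}$, pair off the orbits of $S$ as in (a) of Appendix \ref{app:semi}. If one orbit is left, match it as in (b), which is possible by Lemma \ref{lem:count}$(i)$. If $F=MO$ and the result is not minimally optimal, any other element of $\cM_S$ will do. When $S$ has one orbit, use a second matching of $S$ in (b); it exists because $U$ is $MO$-feasible. Otherwise, change the first pair of orbits: use a different $z'$ in (a) if $|S|>2$, and apply (b) to both orbits if $|S|=2$.
\end{itemize}
By Theorem \ref{thm:ST}, there are no other cases.

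Set $F_U(p)=\{\mu^{u^{-1}}\}$. Since $S$ fixes $\mu$, this does not depend on the choice of $u$. For $\varphi\in U$, we may use $u\varphi^{-1}$ at the profile $p^\varphi$, and so $F_U(p^\varphi)=F_U(p)^\varphi$. As $F$ is symmetric, $F_U\subseteq F$. This proves $(i)$.

If $\Stab_U(p)\le G$, then $S\le G$, and the selected matching is stable. Each of the $(n!)^2$ elements of $G^*\setminus G$ fixes at most $(n!)^n$ profiles, because in such a profile the women's lists determine the men's. Since $|\cP|=(n!)^{2n}$, we obtain $(ii)$.
\end{proof}

The proofs of Proposition \ref{prop:cond} and Lemma \ref{lem:extend} apply without change to the model of Section \ref{sec:outside}. Note also that the former uses only the $U$-symmetry of $F$.

\begin{proof}[Proof of Theorem \ref{thm:outside}]
For necessity, we argue as in Theorem 9 of BGM and restrict the mechanism to the profiles where everyone ranks being single last. As $|W|=|M|$, a Pareto optimal or stable outcome then leaves nobody single. We obtain a resolute and $U$-symmetric refinement of $PO$ or of $ST$, and Theorems \ref{thm:PO} and \ref{thm:ST} apply.

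For sufficiency, let $S\le U$ be semiregular and let $p$ be $S$-invariant. In $(ii)$ we have $S\le G$, so $S$ fixes the woman-optimal stable generalized matching. In $(i)$, modify the procedure in the proof of Theorem \ref{thm:PO} as follows. The individual $z$ chooses the best option among being single and those partners in $J$ who prefer $z$ to being single. If $z$ chooses to be single, the whole orbit of $z$ is left single and removed from $J$. The outcome $\mu$ is individually rational and is fixed by $S$. A generalized matching $\nu$ that everyone weakly prefers to $\mu$ is individually rational as well. So if $\nu(J)=J$ at some step, then $\nu$ gives each $s(z)$ one of the options available to $s(z)$ at that step. The same induction as before yields $\nu=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
If $id$ is the only semiregular element of $U$, all the $U$-stabilizers are trivial, and the required refinement exists. Now let $g\in U\setminus\{id\}$ be semiregular. Let $F$ always select the set of the generalized matchings with exactly one couple. Then $F$ is decisive and $G$-symmetric. Since $g$ preserves the sides and has no fixed point, it fixes no couple. By Lemma \ref{lem:extend}, it does fix some profile. Hence $F$ has no resolute and $U$-symmetric refinement. Finally, $G$ has a semiregular element of order $d$ if and only if $d$ divides both $|W|$ and $|M|$.
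\end{proof}

\section*{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{2mm}

Bade, S., Root, J., 2023. Royal processions: incentives, efficiency and fairness in two-sided matching. Proceedings of the 24th ACM Conference on Economics and Computation. Full version: arXiv:2301.13037.

Bartholdi, L., Hann-Caruthers, W., Josyula, M., Tamuz, O., Yariv, L., 2021. Equitable voting rules. Econometrica 89, 563--589.

Bubboloni, D., Gori, M., 2015. Symmetric majority rules. Mathematical Social Sciences 76, 73--86.

Bubboloni, D., Gori, M., Meo, C., 2025. Resolute and symmetric mechanisms for two-sided matching problems. Journal of Mathematical Economics 118, 103130. arXiv:2404.01404.

Cameron, P.J., Giudici, M., Jones, G.A., Kantor, W.M., Klin, M.H., Maru\v{s}i\v{c}, D., Nowitz, L.A., 2002. Transitive permutation groups without semiregular subgroups. Journal of the London Mathematical Society 66, 325--333.

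Dixon, J.D., Mortimer, B., 1996. \emph{Permutation groups}. Graduate Texts in Mathematics 163, Springer.

Endriss, U., 2020. Analysis of one-to-one matching mechanisms via SAT solving: impossibilities for universal axioms. Proceedings of the 34th AAAI Conference on Artificial Intelligence.

Gale, D., Shapley, L.S., 1962. College admissions and the stability of marriage. The American Mathematical Monthly 69, 9--15.

Gusfield, D., Irving, R.W., 1989. \emph{The stable marriage problem: structure and algorithms}. MIT Press.

Irving, R.W., Leather, P., Gusfield, D., 1987. An efficient algorithm for the ``optimal'' stable marriage. Journal of the ACM 34, 532--543.

Ishida, Y., 2026. Regular anti-phase templates in the stable marriage problem: a generator criterion, its converse, and a counting bound. arXiv:2607.10306.

Masarani, F., Gokturk, S.S., 1989. On the existence of fair matching algorithms. Theory and Decision 26, 305--322.

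\"Ozkal-Sanver, \.{I}., 2004. A note on gender fairness in matching problems. Mathematical Social Sciences 47, 211--217.

Pini, M.S., Rossi, F., Venable, K.B., Walsh, T., 2009. Manipulation and gender neutrality in stable marriage procedures. Proceedings of AAMAS 2009. arXiv:0909.4437.

Roth, A.E., Sotomayor, M.A.O., 1990. \emph{Two-sided matching: a study in game-theoretic modeling and analysis}. Cambridge University Press.

Seress, \'A., 2003. \emph{Permutation group algorithms}. Cambridge University Press.

Xia, L., 2024. Computing most equitable voting rules. arXiv:2410.04179.

\endgroup

\end{document}
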